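\documentclass[10pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}}
\def\Ncal{\mathcal{N}}
\def\Lf{\mathfrak{L}}
\def\eps{\varepsilon}

\begin{document}

\title[Mirror symmetry of optimal two-phase partitions]{Mirror symmetry of optimal two-phase partitions: a Friedland--Hayman inequality for balls, shells and boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimization of
\[
\lambda_1(\omega_1)+\lambda_1(\omega_2)
\]
over disjoint open subsets of a domain $\Omega\subset\R^N$, where $\lambda_1$ is the first Dirichlet eigenvalue and $N\ge2$. If $\Omega$ is a ball or a spherical shell, we prove that the optimal partitions are exactly the cuts by hyperplanes through the centre. If $\Omega$ is a box, they are the nodal partitions of the second eigenfunctions. This answers a question in the theory of spectral minimal partitions which was open already for the disc and the square. In radial domains the inequality is quantitative, and the flat interface persists for two segregated condensates with weak self-interaction.
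\end{abstract}

\maketitle

\section{Introduction}

Two condensates of equal mass which repel each other in a bounded domain $\Omega\subset\R^N$ are described by the competitive Schr\"odinger system
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u_1+Vu_1+\kappa u_1^3+\beta u_1u_2^2=\mu_1u_1\\
-\Delta u_2+Vu_2+\kappa u_2^3+\beta u_1^2u_2=\mu_2u_2\\
u_i\in H^1_0(\Omega),\quad \|u_i\|_2=1,
\end{cases}
\end{equation}
where $V$ is a trapping potential and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$. As $\beta\to+\infty$ the components of a ground state segregate. For $\kappa=0$, the regions which they occupy solve the \emph{optimal partition problem}
\begin{equation}\label{eq:partition}
\Lf(\Omega):=\inf\left\{\lambda_1(\omega_1)+\lambda_1(\omega_2):\ \omega_1,\omega_2\subset\Omega\text{ open, nonempty and disjoint}\right\},
\end{equation}
see \cite{CaffarelliLin,ChangLinLinLin,CTV}. Here $\lambda_1(\omega)\le\lambda_2(\omega)\le\dots$ are the Dirichlet eigenvalues of $-\Delta+V$ in $\omega$. The model case is $V=0$.

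The two nodal domains of a second eigenfunction are admissible in \eqref{eq:partition}, so that
\begin{equation}\label{eq:upper}
\Lf(\Omega)\le2\lambda_2(\Omega).
\end{equation}
If the sum is replaced by the maximum, the nodal partition is always optimal, by the min-max principle. For the sum there is no such principle, since one set may gain more than the other loses. We ask whether equality holds in \eqref{eq:upper} when $\Omega$ is a ball. In other words, do two identical competing phases occupy two half-balls?

\subsection{Known results}\label{sub:known}
We begin with what is known about equality in \eqref{eq:upper}.
\begin{itemize}
\item \emph{Spheres}: two hemispheres are optimal. This follows from the Friedland--Hayman inequality \cite{FH}, on which the Alt--Caffarelli--Friedman formula \cite{ACF} rests.
\item \emph{Harmonic oscillator in $\R^N$}: two half-spaces are optimal. The result is due to Beckner, Kenig and Pipher, see \cite[Chapter 12]{CaffarelliSalsa}, and \cite{Royo} for its application to \eqref{eq:system}.
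\item \emph{Unbalanced domains}: Helffer and Hoffmann-Ostenhof \cite{HHO} showed that \eqref{eq:upper} is strict if the positive and negative parts of some second eigenfunction have different $L^2$ norms. This happens in the equilateral triangle.
\item \emph{Disc and square}: the previous obstruction is absent, and the computations in \cite{BogoselBN} point to equality. The case of the disc is recorded as open in the survey \cite{BNH}. We know of no proof for either domain.
\end{itemize}
In the first two cases symmetrization leaves only a one-parameter family of competitors. In a ball it leaves one spherical cap for each radius, so the reduced problem is still infinite dimensional.

\medbreak

Concerning symmetry, Soave and Tavares \cite[Theorem 1.8]{SoaveTavares} studied least energy solutions of cubic systems made of two competing families of components. They proved that, in a radial domain, the two families are foliated Schwarz symmetric with respect to antipodal directions. Their theorem extends \cite{TavaresWeth}, and the analogue for nodal solutions of one equation is in \cite{BWW}. Such results provide an axis of symmetry, but do not relate the two phases to each other.

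Mirror symmetry has been obtained for a different problem, that of least energy nodal solutions of the Lane--Emden equation. It is known for almost linear powers \cite{BBGV,GrumiauTroestler} and, in the disc, for large powers \cite{ChenLiZhao}. In the almost linear limit that problem reduces to the maximum of the two eigenvalues, and not to their sum. We also mention that the spectral minimal three-partition of the disc has recently been identified in \cite{Sundqvist}.

\subsection{Main results: radial domains}
Our basic assumption is
\begin{equation}\label{eq:basic}
\begin{gathered}
N\ge2,\qquad \Omega=\{|x|<R\}\quad\text{or}\quad\Omega=\{R_0<|x|<R\}\ \text{ with }0<R_0<R,\\
V(x)=W(|x|^2/2),\quad\text{with $W\in C^\infty([0,\infty))$ convex}.
\end{gathered}
\end{equation}
It covers $V=0$, as well as harmonic and quartic traps. For $e\in\Sph^{N-1}$ we set $\Omega_e:=\{x\in\Omega: x\cdot e>0\}$.

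\begin{theorem}\label{thm:radial}
Assume \eqref{eq:basic}. There exists $c>0$ such that any two disjoint nonempty open sets $\omega_1,\omega_2\subset\Omega$ satisfy
\begin{equation}\label{eq:main}
\lambda_1(\omega_1)+\lambda_1(\omega_2)\ge2\lambda_2(\Omega)+c\min\{\delta,\delta^2\},\qquad\delta:=|\lambda_1(\omega_1)-\lambda_1(\omega_2)|.
\end{equation}
In particular $\Lf(\Omega)=2\lambda_2(\Omega)$. Up to sets of zero capacity, the optimal partitions are exactly the pairs $(\Omega_e,\Omega_{-e})$ with $e\in\Sph^{N-1}$.
\end{theorem}

Since power means increase with the exponent, we deduce the following.

\begin{corollary}
Under \eqref{eq:basic}, for every $1\le q<\infty$ the pairs $(\Omega_e,\Omega_{-e})$ are, up to sets of zero capacity, the only minimizers of $\lambda_1(\omega_1)^q+\lambda_1(\omega_2)^q$, provided that $V\ge0$.
\end{corollary}

\subsection{Main results: self-interacting phases}
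A segregated pair of nonnegative functions can be written as $(u^+,u^-)$, where $u^\pm=\max\{\pm u,0\}$. We use the following notation.
\begin{itemize}
\item $E(u):=\int_\Omega(|\nabla u|^2+Vu^2)$ and $J_\kappa(u):=E(u)+\frac{2\kappa}{p}\|u\|_p^p$.
\item The exponent $p$ is fixed and satisfies
\begin{equation}\label{eq:p}
p>2,\qquad (N-2)p<2N,\qquad\text{and}\quad p\le2+\tfrac4N\ \text{ if }\kappa<0.
\end{equation}
\item For $m_1,m_2>0$,
\[
\Ncal(m_1,m_2):=\left\{u\in H^1_0(\Omega):\ \|u^+\|_2^2=m_1,\ \|u^-\|_2^2=m_2\right\},\qquad\Ncal:=\Ncal(1,1).
\]
\end{itemize}
The cubic term in \eqref{eq:system} corresponds to $p=4$. It is allowed with either sign if $N=2$, and with $\kappa\ge0$ if $N=3$.

\begin{definition}
A function on a radial domain is \emph{foliated Schwarz symmetric} with respect to $e\in\Sph^{N-1}$ if, on each sphere centred at $0$, it is a nondecreasing function of $x\cdot e$.
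\end{definition}

\begin{theorem}\label{thm:nonlinear}
Assume \eqref{eq:basic} and \eqref{eq:p}. There exists $K>0$, depending only on $\Omega$, $V$ and $p$, such that for $|\kappa|<K$ the infimum of $J_\kappa$ on $\Ncal$ is achieved. For every minimizer $u$ there is $e\in\Sph^{N-1}$ such that
\begin{itemize}
\item[($i$)] $u^+$ and $u^-$ are foliated Schwarz symmetric with respect to $e$ and $-e$ respectively;
\item[($ii$)] $u^-$ is the mirror image of $u^+$ across $e^\perp$, and $\{u>0\}=\Omega_e$.
\end{itemize}
\end{theorem}

\subsection{Main results: boxes}
Our last statement includes the square.

\begin{theorem}\label{thm:box}
Let $\Omega\subset\R^N$ be a product of bounded open intervals, and let $V=0$. Then $\Lf(\Omega)=2\lambda_2(\Omega)$. Up to sets of zero capacity, the optimal partitions are exactly the nodal partitions of the second eigenfunctions.
\end{theorem}

\subsection{Structure of the paper}
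Section \ref{sec:existence} reduces \eqref{eq:partition} to a single equation. Theorem \ref{thm:radial} is proved in Section \ref{sec:radial}, which opens by comparing our method with the reflection scheme of \cite{SoaveTavares}. In Section \ref{sec:mirror} we combine our method with that scheme, and obtain Theorem \ref{thm:nonlinear}. Section \ref{sec:box} contains the proof of Theorem \ref{thm:box}, which is independent of Sections \ref{sec:radial} and \ref{sec:mirror}.

\section{Existence of segregated minimizers}\label{sec:existence}

In this section either \eqref{eq:basic} holds, or $\Omega$ is a box and $V=0$. We denote by $\varphi_1>0$ the first eigenfunction of $\Omega$, with $\|\varphi_1\|_2=1$.

\begin{lemma}\label{lem:EL}
Let $m_1,m_2>0$, assume \eqref{eq:p}, and let $|\kappa|$ be small. Then $J_\kappa$ attains its infimum on $\Ncal(m_1,m_2)$. Every minimizer belongs to $C^2(\Omega)$, and to $C^2(\overline\Omega)$ under \eqref{eq:basic}. It solves
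\begin{equation}\label{eq:EL}
-\Delta u+Vu+\kappa|u|^{p-2}u=\mu_1u^+-\mu_2u^-\qquad\text{in }\Omega,
\end{equation}
where
\begin{equation}\label{eq:multipliers}
m_1\mu_1=E(u^+)+\kappa\|u^+\|_p^p,\qquad m_2\mu_2=E(u^-)+\kappa\|u^-\|_p^p.
\end{equation}
\end{lemma}

\begin{proof}
On the constraint, the Gagliardo--Nirenberg inequality gives $\|u\|_p^p\le C\|\nabla u\|_2^{N(p-2)/2}$. Hence, by \eqref{eq:p},
\begin{equation}\label{eq:coercive}
J_\kappa(u)\ge\tfrac12\|\nabla u\|_2^2-C\qquad\text{on }\Ncal(m_1,m_2),
\end{equation}
uniformly for small $|\kappa|$. The constraint is sequentially weakly closed and $p$ is subcritical, so a minimizer exists. The maps $u\mapsto\|u^\pm\|_2^2$ are $C^1$, with linearly independent differentials $2u^+$ and $-2u^-$. The Lagrange multiplier rule gives \eqref{eq:EL}, and testing with $u^\pm$ gives \eqref{eq:multipliers}. The nonlinearity is subcritical and locally Lipschitz, so regularity follows from $L^q$ and Schauder estimates.
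\end{proof}

The next lemma passes from functions to sets.

\begin{lemma}\label{lem:sets}
Suppose that $\min_\Ncal E=2\lambda_2(\Omega)$, and that every minimizer is a second eigenfunction. Then $\Lf(\Omega)=2\lambda_2(\Omega)$, and the optimal partitions are, up to sets of zero capacity, the nodal partitions of the second eigenfunctions.
\end{lemma}

\begin{proof}
Let $(\omega_1,\omega_2)$ be admissible, and let $u_i\in H^1_0(\omega_i)$ be nonnegative first eigenfunctions with $\|u_i\|_2=1$. Then $u:=u_1-u_2\in\Ncal$ and $E(u)=\lambda_1(\omega_1)+\lambda_1(\omega_2)$. Together with \eqref{eq:upper}, this gives the value of $\Lf(\Omega)$.

If the pair is optimal, then $u$ is a second eigenfunction. Since $u_i$ vanishes quasi everywhere outside $\omega_i$, the sets $\{u>0\}\setminus\omega_1$ and $\{u<0\}\setminus\omega_2$ have zero capacity. In particular $\omega_2$ is dense in $\{u<0\}$, and the open set $\omega_1$ does not meet the closure of $\{u<0\}$. That closure contains every interior zero of $u$, by the strong maximum principle and unique continuation. Thus $\omega_1\subset\{u>0\}$, and likewise $\omega_2\subset\{u<0\}$. Conversely, nodal partitions achieve $2\lambda_2(\Omega)$, and removing sets of zero capacity does not change the eigenvalues.
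\end{proof}

\section{Optimal partitions of radial domains}\label{sec:radial}

Throughout this section \eqref{eq:basic} is in force.

\subsection{Comments on the method}
The symmetry proof in \cite[Section 3]{SoaveTavares} has three ingredients. The two competing families are polarized towards opposite sides of a hyperplane. Each group keeps a free amplitude, and the energy is read as a function of the squared amplitudes. Rigidity then comes from the maximum principle.

In that argument the hyperplane contains the origin, and each component is compared with its own reflection. It applies equally well to different masses, so it cannot detect mirror symmetry. Our argument differs in two ways. First, we set $u^+$ against the reflection of $u^-$ through their product, in which the two amplitudes appear only as a common factor. Second, we let the hyperplane leave the origin and select it by maximization. Any two distinct points are mirror images across exactly one hyperplane, so this amounts to maximizing a function of $(x,y)\in\{u>0\}\times\{u<0\}$.

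The rearrangement inequalities of \cite{SoaveTavares} are not available for such hyperplanes. In this section we use a pointwise second derivative test, obtained by doubling the variables and moving the two points as mirror images. This technique goes back to Ishii and Lions \cite{IshiiLions}, and was used for eigenvalue bounds by Andrews and Clutterbuck \cite{AC}. What is specific to our problem is the comparison function \eqref{eq:Phi}, for which an off-centre hyperplane produces a term of favourable sign.

\subsection{The comparison function}
Put $s_1=R^2/2$. For a ball let $s_0=0$ and $I=[0,s_1)$. For a shell let $s_0=R_0^2/2$ and $I=(s_0,s_1)$.

Let $\Lambda$ be the first Dirichlet eigenvalue of $-\Delta+W(|x|^2/2)$ in the ball or shell of $\R^{N+2}$ with the same radii as $\Omega$. Its positive eigenfunction has the form $G(|x|^2/2)$, where $G\in C^\infty([s_0,s_1])$, $G>0$ in $I$, and
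\begin{equation}\label{eq:G}
2sG''+(N+2)G'=(W-\Lambda)G.
\end{equation}
Moreover $G(s_1)=0>G'(s_1)$ and, for a shell, $G(s_0)=0<G'(s_0)$. We define
\[
B:=-G'/G,\qquad g(x):=G(|x|^2/2),\qquad b(x):=B(|x|^2/2)\qquad(x\in\Omega).
\]
Then $b\to+\infty$ at the outer boundary, and $b\to-\infty$ at the inner boundary of a shell. From \eqref{eq:G} we obtain
\begin{equation}\label{eq:logg}
\nabla\log g=-b\,x,\qquad\Delta\log g=V-\Lambda+2b-b^2|x|^2.
\end{equation}
Consequently $(e\cdot x)g$ is a Dirichlet eigenfunction of $-\Delta+V$ in $\Omega$ with eigenvalue $\Lambda$, for every $e\ne0$.

The convexity of $W$ is used only in the next lemma.

\begin{lemma}\label{lem:B}
There holds $B'>0$ in $I$.
\end{lemma}

\begin{proof}
By \eqref{eq:G},
\begin{equation}\label{eq:riccati}
2sB'=2sB^2-(N+2)B+\Lambda-W.
\end{equation}
Fix $s_*\in I$, let $c=B(s_*)$, and set
\[
k(s):=2c^2s-(N+2)c+\Lambda-W(s),\qquad\Theta(s):=-2s^{\frac{N+2}{2}}e^{-cs}(G'+cG).
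\]
The function $k$ is concave, and $k(s_*)=2s_*B'(s_*)$. Using \eqref{eq:G} we find
\[
\Theta'=s^{N/2}e^{-cs}G\,k,\qquad\Theta(s_0)\le0,\qquad\Theta(s_*)=0,\qquad\Theta(s_1)>0.
\]
Hence $k$ is positive somewhere in $(s_*,s_1)$.

If $s_*>s_0$, then $k$ is also nonnegative somewhere in $(s_0,s_*)$. By concavity $k(s_*)>0$, that is, $B'(s_*)>0$. If $s_*=0$, then $k(0)=0$, and concavity gives $k'(0)>0$. Differentiating \eqref{eq:riccati} at $0$ yields $(N+4)B'(0)=k'(0)$.
\end{proof}

We shall compare $u^+(x)u^-(y)$ with
\begin{equation}\label{eq:Phi}
\Phi(x,y):=|x-y|^2g(x)g(y).
\end{equation}
For $x\ne y$ in $\Omega$, we write
\[
d:=|x-y|,\qquad\nu:=\frac{x-y}{d},\qquad\tau:=\frac{|x|^2-|y|^2}{d^2},
\]
\[
P_1:=\nabla_x\log\Phi=\frac{2\nu}{d}-b(x)x,\qquad P_2:=\nabla_y\log\Phi=-\frac{2\nu}{d}-b(y)y.
\]
Note that $\tau=0$ if and only if the hyperplane which exchanges $x$ and $y$ contains the origin.

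\begin{lemma}\label{lem:compact}
For every $L>0$, the set of pairs $(x,y)\in\Omega\times\Omega$ with $x\neq y$ and $|P_1|+|P_2|\le L$ is compact.
\end{lemma}

\begin{proof}
Let $(x_n,y_n)$ belong to this set and converge to $(\bar x,\bar y)\in\overline\Omega\times\overline\Omega$. If $\bar x=\bar y\in\Omega$, then $|P_1|\to\infty$. If $\bar x=\bar y\in\partial\Omega$, then $b(x_n)$ and $b(y_n)$ diverge with the same sign, so that
\[
(P_1+P_2)\cdot\bar x=-b(x_n)\,x_n\cdot\bar x-b(y_n)\,y_n\cdot\bar x
\]
is unbounded. Therefore $\bar x\ne\bar y$. It follows that $b(x_n)x_n$ and $b(y_n)y_n$ are bounded, whence $\bar x,\bar y\in\Omega$.
\end{proof}

\subsection{Reflecting one phase onto the other}
The following is the main estimate of the paper.

\begin{proposition}\label{prop:key}
Let $u\in H^1_0(\Omega)$ be a sign-changing solution of
\begin{equation}\label{eq:fucik}
-\Delta u+Vu=\mu_1u^+-\mu_2u^-\qquad\text{in }\Omega,
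\end{equation}
and let $D:=\mu_1+\mu_2-2\Lambda$. Then:
\begin{itemize}
\item[($i$)] $D\ge0$;
\item[($ii$)] if $D<1/2$ and $M^{-1}\le\|u^\pm\|_2\le M$, then $(\mu_1-\mu_2)^2\le CD$, where $C$ depends only on $\Omega$, $V$ and $M$;
\item[($iii$)] if $D=0$, then $u$ is not radial.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: choice of the hyperplane.} By elliptic regularity $u\in C^2(\overline\Omega)$. Both $u$ and $g$ vanish on $\partial\Omega$, where $\nabla g\ne0$, so $w:=u/g\in C^1(\overline\Omega)$. As $\Omega$ is smooth, bounded and connected, $w$ is Lipschitz continuous. Hence
\[
u^+(x)u^-(y)\le\tfrac14\big(w(x)-w(y)\big)^2g(x)g(y)\le C_u\Phi(x,y).
\]
Let $\eps\in(0,1/2)$ and $\theta:=1-\eps$. On the open set $\mathcal O:=\{u>0\}\times\{u<0\}$ consider
\[
Z(x,y):=\log u^+(x)+\log u^-(y)-\theta\log\Phi(x,y).
\]
Since $e^Z\le C_u^\theta\,(u^+(x)u^-(y))^\eps$, we have $Z\to-\infty$ on $\partial\mathcal O$. Thus $Z$ attains its maximum at some $(x,y)\in\mathcal O$, depending on $\eps$. From now on all quantities are evaluated at this point, where
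\begin{equation}\label{eq:first}
\nabla\log u^+(x)=\theta P_1,\qquad\nabla\log u^-(y)=\theta P_2,\qquad\nabla^2Z\le0.
\end{equation}

\emph{Step 2: mirror variations.} Let $e_1=\nu,e_2,\dots,e_N$ be an orthonormal basis, and let $\sigma$ be the linear reflection across $\nu^\perp$. In $\R^N\times\R^N$ put
\[
\xi_k':=(e_k,0),\qquad\xi_k'':=(0,\sigma e_k),\qquad\xi_k:=\xi_k'+\xi_k'',
\]
and define
\[
T_1:=\sum_{k=1}^N\nabla^2Z[\xi_k,\xi_k'],\qquad T_2:=\sum_{k=1}^N\nabla^2Z[\xi_k,\xi_k''].
\]
By \eqref{eq:first}, $S:=-(T_1+T_2)=-\sum_k\nabla^2Z[\xi_k,\xi_k]\ge0$.

For $k\ge2$ the direction $\xi_k$ leaves $x-y$ unchanged. The directions $\xi_1$, $\xi_1'$ and $\xi_1''$ move $x-y$ along $\nu$, with speeds $2$, $1$ and $1$. Therefore the term $-2\theta\log|x-y|$ of $Z$ contributes $4\theta/d^2$ to each of $T_1$ and $T_2$. In particular
\[
T_1=\Delta\log u^+(x)+\theta\Big(\frac4{d^2}-\Delta\log g(x)\Big).
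\]
By \eqref{eq:fucik} and \eqref{eq:first}, we have $\Delta\log u^+(x)=V(x)-\mu_1-\theta^2|P_1|^2$. Moreover $2x\cdot\nu/d=1+\tau$, so that
\[
|P_1|^2=\frac4{d^2}-2(1+\tau)b(x)+b(x)^2|x|^2.
\]
Together with \eqref{eq:logg}, this gives
\[
\frac4{d^2}-\Delta\log g(x)=\Lambda-V(x)+|P_1|^2+2\tau b(x).
\]
The computation at $y$ is the same, with $-\tau$ in place of $\tau$. We conclude that
\begin{align}
T_1&=\Lambda-\mu_1+\eps(V(x)-\Lambda)+\eps\theta|P_1|^2+2\theta\tau\,b(x),\label{eq:T1}\\
T_2&=\Lambda-\mu_2+\eps(V(y)-\Lambda)+\eps\theta|P_2|^2-2\theta\tau\,b(y).\notag
\end{align}
Adding the two identities, we obtain
\begin{equation}\label{eq:sum}
S+\eps\theta\big(|P_1|^2+|P_2|^2\big)+2\theta\tau\big(b(x)-b(y)\big)\le D+2\eps\|V-\Lambda\|_\infty.
\end{equation}
By Lemma \ref{lem:B}, all three terms on the left are nonnegative. Letting $\eps\to0$ proves ($i$).

\emph{Step 3: almost equality.} Under the assumptions of ($ii$), take $\eps\in(D,1/2)$. In this step $c$ and $C$ are positive constants depending only on $\Omega$, $V$ and $M$.

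Each term on the left of \eqref{eq:sum} is at most $C\eps$. In particular $|P_1|+|P_2|\le C$. By Lemma \ref{lem:compact}, the distances of $x$ and $y$ from each other and from $\partial\Omega$ are at least $c$. Lemma \ref{lem:B} then gives $\tau(b(x)-b(y))\ge c\tau^2$, and so
\begin{equation}\label{eq:small}
S\le C\eps,\qquad\tau^2\le C\eps.
\end{equation}

Testing \eqref{eq:fucik} with $u^\pm$ shows that $\mu_i\ge\lambda_1(\Omega)$. Since $D<1/2$, we get $|\mu_i|\le C$, and hence $\|u\|_{C^2(\overline\Omega)}\le C$. Also $\max u^\pm\ge c$, so the maximality of $(x,y)$ yields
\[
u^+(x)u^-(y)\ge\Big(\frac{\Phi(x,y)}{\max\Phi}\Big)^\theta\max u^+\,\max u^-\ge c.
\]
Consequently
\begin{equation}\label{eq:away}
u(x)\ge c,\qquad u(y)\le-c,\qquad|\nabla^2Z(x,y)|\le C.
\end{equation}
The Cauchy--Schwarz inequality for the nonnegative form $-\nabla^2Z$ now gives
\[
T_1^2\le S\sum_{k=1}^N\big(-\nabla^2Z[\xi_k',\xi_k']\big)\le C\eps.
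\]
Inserting this and \eqref{eq:small} in \eqref{eq:T1}, we find $|\mu_1-\Lambda|\le C\sqrt\eps$. Since $\mu_1-\mu_2=2(\mu_1-\Lambda)-D$, statement ($ii$) follows as $\eps\downarrow D$.

Finally, let $D=0$ and choose $M$ according to $u$. As $\eps\to0$, the maximum points converge along a subsequence to some $(\bar x,\bar y)$. By \eqref{eq:small} and \eqref{eq:away}, $|\bar x|=|\bar y|$ and $u(\bar x)>0>u(\bar y)$. This proves ($iii$).
\end{proof}

A first consequence, classical when $V=0$, is the description of the second eigenspace.

\begin{lemma}\label{lem:eigenspace}
We have $\lambda_2(\Omega)=\Lambda$, and the corresponding eigenspace is $\{(e\cdot x)g: e\in\R^N\}$.
\end{l}

\begin{proof}
The eigenfunction $x_1g$ changes sign, so $\lambda_2(\Omega)\le\Lambda$. The reverse inequality is Proposition \ref{prop:key}-($i$) with $\mu_1=\mu_2=\lambda_2(\Omega)$.

Expand a second eigenfunction in spherical harmonics. Each nonzero term is again a second eigenfunction, and hence changes sign. Degree $0$ is excluded by Proposition \ref{prop:key}-($iii$). In degree $1$ the radial profile $|x|g$ is positive, so $\Lambda$ is the first eigenvalue of the radial problem, and it is simple. In higher degrees the first eigenvalue is strictly larger.
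\end{proof}

\subsection{Proof of Theorem \ref{thm:radial}}
We now let the squared amplitudes of the two phases vary. Set $Q(u):=E(u)-\Lambda\|u\|_2^2$.

\begin{lemma}\label{lem:stability}
There exists $C_0>0$ such that
\begin{equation}\label{eq:stability}
Q(u)\ge-\frac{C_0}{\|u\|_2^2}\Big(\int_\Omega|u|u\Big)^2\qquad\text{for all }u\in H^1_0(\Omega)\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we may suppose that $\|u^\pm\|_2^2=1\pm\eta$ with $|\eta|\le1$. The claim then reads $Q(u)\ge-2C_0\eta^2$. Since $Q(u)\ge2(\lambda_1(\Omega)-\Lambda)$, it suffices to treat small $|\eta|$. We may also suppose that $u$ minimizes $E$ on $\Ncal(1+\eta,1-\eta)$.

By Lemma \ref{lem:EL}, $u$ solves \eqref{eq:fucik} and
\[
Q(u)=(1+\eta)(\mu_1-\Lambda)+(1-\eta)(\mu_2-\Lambda)=D+\eta(\mu_1-\mu_2).
\]
Comparison with suitable multiples of $(x_1g)^\pm$ gives $Q(u)\le0$. As $\mu_i\ge\lambda_1(\Omega)$, the multipliers are uniformly bounded for $|\eta|\le1/2$. Hence $D\le C|\eta|$, which is less than $1/2$ for small $|\eta|$. By Proposition \ref{prop:key}-($ii$),
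\[
Q(u)\ge C^{-1}(\mu_1-\mu_2)^2+\eta(\mu_1-\mu_2)\ge-\tfrac14C\eta^2.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:radial}]
By \eqref{eq:stability}, $E\ge2\Lambda$ on $\Ncal$, with equality for a multiple of $x_1g$. Any minimizer therefore solves \eqref{eq:fucik} with $D=0$, and Proposition \ref{prop:key}-($ii$) forces $\mu_1=\mu_2=\Lambda$. Lemmas \ref{lem:sets} and \ref{lem:eigenspace} then give the value of $\Lf(\Omega)$ and the optimal partitions.

To prove \eqref{eq:main}, let $u_i$ be nonnegative normalized first eigenfunctions of $\omega_i$. Applying \eqref{eq:stability} to $\sqrt{1+\eta}\,u_1-\sqrt{1-\eta}\,u_2$, we get
\[
\lambda_1(\omega_1)+\lambda_1(\omega_2)-2\Lambda\ge\eta\big(\lambda_1(\omega_2)-\lambda_1(\omega_1)\big)-2C_0\eta^2\qquad\text{for }|\eta|\le1.
\]
We conclude by taking $|\eta|=\min\{1,\delta/(4C_0)\}$, with the appropriate sign.
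\end{proof}

\section{Mirror symmetry of self-interacting phases}\label{sec:mirror}

We keep assumption \eqref{eq:basic} and prove Theorem \ref{thm:nonlinear}. For $\kappa\ne0$ the minimizers are no longer explicit. Opposite polarization will give them an axis, and Lemma \ref{lem:stability} will show that the map $x\mapsto-x$ exchanges the two phases. Together these facts make the interface flat.

\subsection{Opposite polarization}
Let $H$ be a closed half-space with $0\in\partial H$. We denote by $\widehat H$ the opposite half-space, and by $\sigma_H$ the reflection across $\partial H$. The polarization $v_H$ of a function $v$ equals $\max\{v,v\circ\sigma_H\}$ in $H$ and $\min\{v,v\circ\sigma_H\}$ in $\widehat H$. We need two standard facts, for which we refer to \cite{Brock,Weth}.
\begin{itemize}
\item If $v\in H^1_0(\Omega)$, then $v_H\in H^1_0(\Omega)$ and $\|\nabla v_H\|_2=\|\nabla v\|_2$. Moreover $v$ and $v_H$ are equimeasurable on spheres centred at $0$.
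\item A continuous function $v$ is foliated Schwarz symmetric with respect to $e$ if and only if $v_H=v$ for every such $H$ containing $e$ in its interior.
\end{itemize}
The next lemma is the argument of \cite[Proposition 3.6]{SoaveTavares} for a segregated pair; see also \cite{BWW,TavaresWeth}.

\begin{lemma}\label{lem:polarization}
Let $u$ minimize $J_\kappa$ on $\Ncal$. Then $u$ is foliated Schwarz symmetric with respect to some $e\in\Sph^{N-1}$.
\end{lemma}

\begin{proof}
Choose a sphere $\{|x|=r\}\subset\Omega$, and a point $re$ at which $u$ attains its maximum over this sphere. Let $H$ contain $e$ in its interior.

The functions $(u^+)_H$ and $(u^-)_{\widehat H}$ are the positive and negative parts of $u_H$. They have the same masses, $L^p$ norms and energies $E$ as $u^+$ and $u^-$. Thus $u_H$ is a minimizer as well. By \eqref{eq:multipliers}, it solves \eqref{eq:EL} with the same multipliers as $u$.

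The difference $z:=u_H-u$ therefore satisfies $-\Delta z+qz=0$ for some bounded $q$. It is nonnegative in the connected open set $\Omega\cap\operatorname{int}H$, and $z(re)=0$. By the strong maximum principle $z$ vanishes in this set, which means that $u_H=u$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: nonlinear}}
We first exclude even solutions of the linearized problem.

\begin{lemma}\label{lem:nondeg}
Let $\varphi\in\Ncal$ be a second eigenfunction. Suppose that $\psi\in H^1_0(\Omega)$ and $a\in\R$ satisfy
\[
\psi(-x)=\psi(x),\qquad(-\Delta+V-\Lambda)\psi=a|\varphi|,\qquad\int_\Omega|\varphi|\psi=0.
\]
Then $\psi=0$.
\end{lemma}

\begin{proof}
For $v\in H^1_0(\Omega)$ we have $Q(\varphi+tv)=t^2Q(v)$ and
\[
\int_\Omega|\varphi+tv|(\varphi+tv)=2t\int_\Omega|\varphi|v+O(t^2).
\]
Letting $t\to0$ in \eqref{eq:stability}, we see that the quadratic form
\[
\widetilde Q(v):=Q(v)+2C_0\Big(\int_\Omega|\varphi|v\Big)^2
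\]
is nonnegative. By assumption $\widetilde Q(\psi)=0$, so $\psi$ lies in its kernel. As $\int_\Omega|\varphi|\psi=0$, this gives $(-\Delta+V-\Lambda)\psi=0$. By Lemma \ref{lem:eigenspace} the even function $\psi$ is odd, and hence it vanishes.
\end{proof}

\begin{lemma}\label{lem:odd}
If $|\kappa|$ is small enough, every minimizer of $J_\kappa$ on $\Ncal$ satisfies $u(-x)=-u(x)$.
\end{lemma}

\begin{proof}
We linearize the difference of two minimizers, as is done in \cite{BBGV,GrumiauTroestler}. Suppose that $\kappa_n\to0$ and that $u_n$ are minimizers of $J_{\kappa_n}$ with
\[
z_n:=u_n-v_n\not\equiv0,\qquad\text{where }v_n(x):=-u_n(-x).
\]
By \eqref{eq:coercive}, $u_n$ is bounded in $H^1_0(\Omega)$ and is a minimizing sequence for $E$ on $\Ncal$. Up to a subsequence, it converges strongly to a minimizer $\varphi$, which is a second eigenfunction by Section \ref{sec:radial}. Since $\varphi$ is odd, $v_n\to\varphi$ too. By \eqref{eq:multipliers} we have $\mu_{i,n}\to\Lambda$, and by \eqref{eq:EL} the sequence $u_n$ is bounded in $L^\infty(\Omega)$.

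Write $\bar\mu_n:=(\mu_{1,n}+\mu_{2,n})/2$ and $\delta_n:=(\mu_{1,n}-\mu_{2,n})/2$. The right-hand side of \eqref{eq:EL} is $\bar\mu_nu_n+\delta_n|u_n|$, and $v_n$ solves the same equation with $-\delta_n$ in place of $\delta_n$. Subtracting,
\begin{equation}\label{eq:zn}
(-\Delta+V-\bar\mu_n+\kappa_nq_n)z_n=\delta_n(|u_n|+|v_n|),
\end{equation}
with $q_n$ bounded in $L^\infty(\Omega)$. Since $u_n,v_n\in\Ncal$, we also have
\begin{equation}\label{eq:constraint}
0=\int_\Omega(|u_n|u_n-|v_n|v_n)=2\int_\Omega h_nz_n,\qquad h_n:=\int_0^1|v_n+tz_n|\,dt,
\end{equation}
and $h_n\to|\varphi|$ in $L^2(\Omega)$.

Testing \eqref{eq:zn} with $\varphi_1$ gives $|\delta_n|\le C\|z_n\|_2$. Testing it with $z_n$ then shows that $z_n/\|z_n\|_2$ is bounded in $H^1_0(\Omega)$. A subsequence converges, weakly in $H^1_0(\Omega)$ and strongly in $L^2(\Omega)$, to an even function $\psi$ with $\|\psi\|_2=1$. Dividing \eqref{eq:zn} and \eqref{eq:constraint} by $\|z_n\|_2$ and passing to the limit, we contradict Lemma \ref{lem:nondeg}.
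\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:nonlinear}]
Existence is contained in Lemma \ref{lem:EL}, and ($i$) follows from Lemma \ref{lem:polarization}. Thus a minimizer has the form $u(x)=U(|x|,x\cdot e)$, with $U$ nondecreasing in the second variable. By Lemma \ref{lem:odd}, $U$ is odd in that variable. Hence $u$ is odd across $e^\perp$, and it is nonnegative and nontrivial in $\Omega_e$. The strong maximum principle gives $u>0$ in $\Omega_e$, which proves ($ii$).
\end{proof}

\section{Optimal partitions of boxes}\label{sec:box}

In this last section we prove Theorem \ref{thm:box}. Let $V=0$ and $\Omega=\prod_{i=1}^N(0,\pi/a_i)$, with $0<a_1\le\dots\le a_N$. The eigenfunctions $\prod_i\sin(n_ia_ix_i)$, $n_i\ge1$, have eigenvalues $\sum_in_i^2a_i^2$. In particular
\[
\gamma:=\lambda_2(\Omega)-\lambda_1(\Omega)=3a_1^2.
\]
The space
\[
X:=\operatorname{span}\{\varphi_1\cos(a_ix_i):\ i=1,\dots,N\}
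\]
is spanned by eigenfunctions with eigenvalues $\lambda_1(\Omega)+3a_i^2\ge\lambda_2(\Omega)$. On the orthogonal complement of $\R\varphi_1\oplus X$, every eigenvalue is at least $\lambda_1(\Omega)+6a_1^2=\lambda_2(\Omega)+\gamma$.

\begin{lemma}\label{lem:prekopa}
Let $v\in X$, $t\in\R$ and $\ell=t\varphi_1+v$. Then $2\|\ell^+\|_2\|\ell^-\|_2\le\|v\|_2^2$.
\end{lemma}

\begin{proof}
Write $v=\varphi_1\sum_ic_i\cos(a_ix_i)$. The substitution $y_i=\cos(a_ix_i)$ gives
\[
F(t):=\|(t\varphi_1+v)^+\|_2^2=\Big(\frac2\pi\Big)^N\int_{(-1,1)^N}\big((t+c\cdot y)^+\big)^2\prod_{i=1}^N\sqrt{1-y_i^2}\,dy.
\]
The integrand is log-concave in $(t,y)$. Marginals of log-concave functions are log-concave \cite{Prekopa}, so $F(t)F(-t)\le F(0)^2$. Replacing $y$ with $-y$, we see that $F(-t)=\|\ell^-\|_2^2$ and $F(0)=\|v\|_2^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:box}]
Let $u$ minimize $E$ on $\Ncal$. Then $E(u)\le2\lambda_2(\Omega)$, and $u\in C^1(\Omega)$ by Lemma \ref{lem:EL}. We decompose $u=t\varphi_1+v+w$, with $v\in X$ and $w$ orthogonal to $\R\varphi_1\oplus X$, and we put
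\[
\ell:=2t\varphi_1+v,\qquad A:=\int_\Omega u\ell=2t^2+\|v\|_2^2.
\]
Since $\|u\|_2^2=2$, the eigenvalue bounds above give
\begin{equation}\label{eq:box1}
0\ge E(u)-2\lambda_2(\Omega)\ge\gamma\big(\|w\|_2^2-t^2\big)=\gamma(2-A).
\end{equation}
On the other hand, $\|u^\pm\|_2=1$ implies
\begin{equation}\label{eq:box2}
A\le\int_\Omega(u^+\ell^++u^-\ell^-)\le\|\ell^+\|_2+\|\ell^-\|_2,
\end{equation}
and Lemma \ref{lem:prekopa} yields
\begin{equation}\label{eq:box3}
A^2\le\|\ell\|_2^2+2\|\ell^+\|_2\|\ell^-\|_2\le4t^2+2\|v\|_2^2=2A.
\end{equation}
Therefore $A=2$ and $E(u)=2\lambda_2(\Omega)$, and \eqref{eq:box1}--\eqref{eq:box3} are all equalities.

If $v=0$, then $\ell=\pm2\varphi_1$, and the first inequality in \eqref{eq:box2} is strict because $u$ changes sign. Hence $v\ne0$. Equality in \eqref{eq:box3} shows that $\ell$ changes sign, and equality in \eqref{eq:box2} gives
\[
u^+=\frac{\ell^+}{\|\ell^+\|_2},\qquad u^-=\frac{\ell^-}{\|\ell^-\|_2},\qquad\|\ell^+\|_2+\|\ell^-\|_2=2.
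\]
At a zero of $\ell$ in $\Omega$ we have $\partial_i\ell=-\varphi_1c_ia_i\sin(a_ix_i)$, where $c\ne0$ is the vector of coefficients of $v$. So $\nabla\ell\ne0$ there, and the continuity of $\nabla u$ forces $\|\ell^+\|_2=\|\ell^-\|_2=1$. Thus $u=\ell$, which gives $t=2t$, that is, $t=0$.

We have shown that $u$ is orthogonal to $\varphi_1$ and that $E(u)=\lambda_2(\Omega)\|u\|_2^2$. It is then a second eigenfunction, and Lemma \ref{lem:sets} completes the proof.
\end{proof}

\begin{remark}
Unlike the classical proofs recalled in Subsection \ref{sub:known}, those of Theorems \ref{thm:radial} and \ref{thm:box} use no isoperimetric inequality. They do rely on there being exactly two phases, and give no information on the sum of three or more eigenvalues. The constant $K$ in Theorem \ref{thm:nonlinear} comes from a compactness argument and is not explicit. We do not know whether mirror symmetry holds for every $\kappa>0$, or for the ground states of \eqref{eq:system} at finite $\beta$.
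\end{remark}

\end{document}
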